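\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\QCoh}{\operatorname{QCoh}}
\newcommand{\abs}{{\operatorname{abs}}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
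\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Serre's criterion for algebraic spaces]{Serre's criterion for arbitrary algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that a quasi-compact morphism of algebraic spaces is affine if its direct image is exact on quasi-coherent sheaves, with no separation hypothesis on the source or the target. We also determine all algebraic spaces, quasi-compact or not, which have no higher quasi-coherent cohomology. The tool is a quasi-coherent substitute for extension by zero, built from absolutely flat rings.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Serre's criterion \cite{serre} recognises affine varieties by the vanishing of their coherent cohomology. It holds for all quasi-compact schemes, without any separation hypothesis \cite[Tag 01XF]{stacks}. For algebraic spaces, the separated case was studied by Knutson \cite[Ch. III]{knutson}. The best statement known to me is that of Rydh \cite[\S 8]{rydh} and of \cite[Tag 07V6]{stacks}: a quasi-compact \emph{and quasi-separated} algebraic space is affine if $H^1$ vanishes on all its quasi-coherent sheaves. For morphisms, see \cite[\S 3]{alper}, where source and target are quasi-separated.

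These results leave open whether quasi-separatedness is needed, although I have not seen the question raised in print. Here we show that it is not, and we describe exactly what happens when quasi-compactness is dropped as well. Our conventions are the following.
\begin{itemize}
\item \emph{Algebraic spaces} are those of \cite{stacks}, so their diagonal need not be quasi-compact. Sheaves and cohomology refer to the small \'etale site. A \emph{geometric point} has values in an algebraically closed field.
\item An \emph{atlas} of $X$ is a surjective \'etale morphism $U\to X$, where $U$ is a disjoint union of affine schemes.
\item $X$ is \emph{acyclic} if $\Gamma(X,-)$ is exact on the category $\QCoh(X)$ of quasi-coherent $\sO_X$-modules.
\item A morphism $f:X\to Y$ is \emph{acyclic} if $f_*$ is an exact functor from $\QCoh(X)$ to the category of all $\sO_Y$-modules. This holds if $R^1f_*$ vanishes on $\QCoh(X)$.
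\item For $g\in \Gamma(X,\sO_X)$, $X_g$ is the open subspace where $g$ is invertible.
\end{itemize}

Here is what we prove.

\subsection{Serre's criterion} A morphism of algebraic spaces is affine if and only if it is quasi-compact and acyclic. An algebraic space is an affine scheme if and only if it is quasi-compact and acyclic (Corollary \ref{cserre}).

\subsection{Classification of acyclic spaces and morphisms}\
\begin{enumerate}
\item (Theorem \ref{tabs}) An algebraic space is acyclic if and only if it is a disjoint union of schemes of the form
\[\bigcup_{n\ge 0} D(g_n)\subseteq \Spec A,\qquad g_n\in A,\quad g_ng_{n+1}=g_n.\]
\item (Theorem \ref{trel}) A morphism $X\to Y$ is acyclic if and only if $X$ has this form \'etale locally on $Y$. In particular, acyclic morphisms are separated and are stable under arbitrary base change.
\item (Corollary \ref{cnoeth}) A locally Noetherian algebraic space is acyclic if and only if its irreducible components are affine.
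\end{enumerate}

\subsection{\'Etale partitions of unity} To a separated \'etale morphism $U\to X$ we attach a quasi-coherent sheaf $\sJ(U/X)$ on $X$, covariant in $U$ (Proposition \ref{pJ}). Roughly, its sections are the constructible functions on $U$ which have quasi-compact support over $X$, are integral over $X$ and vanish at the boundary. A partition of unity is a global section whose sum along every fibre is $1$. An algebraic space is acyclic if and only if it has an atlas with a partition of unity (Theorem \ref{tabs} again).
\bigskip

The usual sources of sheaves do not suffice for these results. The proof for schemes only uses ideal sheaves, but there is a non-affine quasi-compact algebraic space on which no coherent sheaf has higher cohomology (Example \ref{eweil}). On the other hand, direct images from an atlas need not be quasi-coherent when $X$ is not quasi-separated.

Two results are used in an essential way: Olivier's construction of the universal absolutely flat ring \cite{olivier}, and Rydh's form of Chevalley's theorem (Theorem \ref{tchev}). Some of the ideas have known models. For the quotient of an affine scheme by a discrete group, Proposition \ref{pcons} a) is the classical argument that a group whose trivial module is projective must be finite. Compactly supported functions on a totally disconnected \'etale groupoid are the basis of Steinberg's algebras \cite{steinberg}, and our partitions of unity are algebraic analogues of the cut-off functions of proper groupoids \cite{tu}.

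I do not treat algebraic stacks, for which the criterion fails as stated (Remark \ref{rstack}).

\section{Absolutely flat hulls}

A commutative ring is \emph{absolutely flat} if its local rings are fields. Such a ring is reduced, and its finitely generated ideals are generated by idempotents. Hence the quasi-compact open subsets of its spectrum are closed.

By \cite[Prop. 5]{olivier}, every commutative ring $A$ has a universal homomorphism $A\to A^\abs$ to an absolutely flat ring. In particular, $A$ and $A^\abs$ have the same homomorphisms to any field.

\begin{lemma}\label{letale} a) Let $Q\to Q'$ be \'etale, with $Q$ absolutely flat. Then $Q'$ is absolutely flat, and it is finite locally free over $Q$.\\
b) If $A\to B$ is \'etale, then $B\otimes_A A^\abs= B^\abs$.
\end{lemma}

\begin{proof} a) For a prime $\fp$ of $Q$, the ring $Q'_\fp$ is a finite product of finite extensions of the field $Q_\fp$. So the local rings of $Q'$ are fields, and $Q'$ is integral over $Q$. Being also flat and of finite presentation, it is finite locally free.

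b) The left hand side is absolutely flat by a), and it has the universal property of $B^\abs$.
\end{proof}

Let $X$ be an algebraic space. A quasi-coherent sheaf on $X$ is the same as a rule which attaches an $\sO(W)$-module to each affine scheme $W$ \'etale over $X$, compatibly with extension of scalars. By Lemma \ref{letale} b), the rule $W\mapsto \sO(W)^\abs$ defines a quasi-coherent algebra $\sO^\abs$ on $X$. We write $X^\abs$ for its relative spectrum. If $X'\to X$ is \'etale, then $X'^\abs=X'\times_X X^\abs$.

A geometric point $x\in X(K)$ lifts uniquely to $X^\abs$. Thus a section $s$ of $\sO^\abs$ has a \emph{value} $s(x)\in K$. Since $X^\abs$ is reduced, $s$ is determined by its values. We say that $s$ \emph{vanishes outside} an open subspace $E$ if its values at the geometric points not in $E$ are $0$.

\begin{lemma}\label{ltrace} Let $E$ be a quasi-compact separated scheme.\\
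a) Suppose that $E$ is open in a separated scheme $E'$. Then $E^\abs$ is open and closed in $E'^\abs$. Hence $\Gamma(E,\sO^\abs)$ is identified with the set of sections of $\sO^\abs$ on $E'$ which vanish outside $E$.\\
b) $E^\abs$ is the spectrum of an absolutely flat ring.\\
c) Let $r:E\to E'$ be \'etale, with $E'$ quasi-compact and separated. Then the geometric fibres of $r$ have bounded cardinality, and there is a linear map $\Tr_r:\Gamma(E,\sO^\abs)\to \Gamma(E',\sO^\abs)$ such that
\begin{equation}\label{eqtr}
(\Tr_r s)(u')=\sum_{r(u)=u'} s(u)
\end{equation}
for every geometric point $u'$ of $E'$.
\end{lemma}

\begin{proof} a) If $W$ is an affine open subset of $E'$, then $E\cap W$ is quasi-compact. Its inverse image in $W^\abs$ is quasi-compact and open, hence closed.

b) Let $W_1,\dots,W_n$ be an affine open cover of $E$. By a), $E^\abs$ is the disjoint union of the $W_i^\abs-\bigcup_{j<i}W_j^\abs$, each of which is open and closed in $W_i^\abs$.

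c) By b) and Lemma \ref{letale} a), $E^\abs\to E'^\abs$ is finite \'etale. It has the same geometric fibres as $r$, and we take its trace.
\end{proof}

When $r$ is an open immersion, $\Tr_r$ is the extension by zero of a).

\section{A quasi-coherent extension by zero}

\subsection{Over an affine base} In this subsection, $W$ is an affine scheme and $E$ is a quasi-compact separated scheme, \'etale over $W$.

\begin{defn}\label{dJ} a) A \emph{test} for $E/W$ is a pair $(R,u)$, where $R$ is a valuation ring with algebraically closed field of fractions $K$, and $u\in E(K)$ is a point whose image in $W(K)$ lies in $W(R)$. The test is \emph{inner} if $u\in E(R)$.\\
b) We write $J(E/W)$ for the set of $s\in \Gamma(E,\sO^\abs)$ such that $s(u)\in R$ for every test $(R,u)$, and $s(u)\in \fm_R$ for every test which is not inner.
\end{defn}

This is an $\sO(W)$-submodule of $\Gamma(E,\sO^\abs)$. Note that $1\in J(W/W)$, since all tests for $W/W$ are inner.

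\begin{lemma}\label{lfunct} a) Let $E'$ be another quasi-compact separated scheme \'etale over $W$, and let $r:E\to E'$ be a $W$-morphism. Then $\Tr_r$ sends $J(E/W)$ into $J(E'/W)$.\\
b) If $E_0$ is open and closed in $E$, restriction sends $J(E/W)$ into $J(E_0/W)$.
\end{lemma}

\begin{proof} a) Let $(R,u')$ be a test for $E'/W$. For each $u$ above $u'$, the pair $(R,u)$ is a test for $E/W$. If one of these is inner, so is $(R,u')$. We conclude by \eqref{eqtr}.

b) As $\Spec R$ is connected, a test for $E_0/W$ which is inner for $E$ is inner for $E_0$.
\end{proof}

To see that $J(E/W)$ commutes with \'etale base change, we describe it algebraically. We need a standard fact on valuations:

\begin{lemma}\label{lval} Let $B\subseteq Q$ be rings and let $\fq$ be a prime of $B$. There are a homomorphism $\phi$ from $Q$ to an algebraically closed field $K$ and a valuation ring $R$ of $K$ such that $\phi(B)\subseteq R$ and $B\cap \phi^{-1}(\fm_R)=\fq$.
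\end{lemma}

\begin{proof} Let $\fp\subseteq \fq$ be a minimal prime. The ring $Q\otimes_B B_\fp$ is nonzero, so it maps to an algebraically closed field $K$. The kernel of $B\to K$ is then $\fp$. Take for $R$ a valuation ring of $K$ dominating $(B/\fp)_\fq$.
\end{proof}

By Zariski's main theorem \cite[Tag 02LR]{stacks}, a quasi-finite separated morphism of schemes induces an open immersion of its source into the normalisation of its target in its source. So there is an open immersion of $W$-schemes $E\to\Spec S$ with $S$ integral over $\sO(W)$.

\begin{prop}\label{palg} Let $E\to \Spec S$ be any such open immersion, and let $\fa\subseteq S$ be an ideal defining the complement of $E$. Let $B$ be the ring of elements of $Q=\Gamma(E,\sO^\abs)$ which are integral over $\sO(W)$. Then
\[J(E/W)=\sqrt{\fa B},\]
the radical being taken in $B$.
\end{prop}

\begin{proof} By Lemma \ref{ltrace} b), a test amounts to a valuation ring $R$ of an algebraically closed field $K$ and a homomorphism $\phi:Q\to K$ sending $\sO(W)$ into $R$. Such a $\phi$ sends $S$ and $B$ into $R$. The test is inner if and only if the resulting morphism $\Spec R\to \Spec S$ factors through $E$, that is, if and only if $\phi(\fa)\not\subseteq \fm_R$. This gives $\sqrt{\fa B}\subseteq J(E/W)$.

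Conversely, let $s\in J(E/W)$. Let $C$ be the subring of $Q[1/s]$ generated by $\sO(W)$ and $1/s$. If $1/s$ belonged to a prime of $C$, Lemma \ref{lval} applied to $C\subseteq Q[1/s]$ would give a test with $\phi(s)\notin R$. So $1/s$ is invertible in $C$, and we have an equation $s=\sum_{i=0}^n a_is^{-i}$ in $Q[1/s]$ with $a_i\in \sO(W)$. Multiplying by a high power of $s$, we get $s\in B$.

Let now $\fq$ be a prime of $B$ containing $\fa B$. Lemma \ref{lval} applied to $B\subseteq Q$ gives a test which is not inner. Therefore $\phi(s)\in \fm_R$, and $s\in \fq$.
\end{proof}

\begin{cor}\label{cbc} Let $W'\to W$ be an \'etale morphism of affine schemes. Then $J(E/W)\otimes_{\sO(W)}\sO(W')=J(E\times_W W'/W')$.
\end{cor}

\begin{proof} Denote $-\otimes_{\sO(W)}\sO(W')$ by a prime. We have $\Gamma(E\times_WW',\sO^\abs)=Q'$, and $E\times_WW'$ is the complement of $V(\fa')$ in $\Spec S'$. Integral closure commutes with \'etale base change \cite[Tag 03GE]{stacks}, so $B'$ is the integral closure of $\sO(W')$ in $Q'$. Finally $(\sqrt{\fa B})'=\sqrt{\fa' B'}$, because an \'etale algebra over a reduced ring is reduced. We conclude by Proposition \ref{palg}.
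\end{proof}

\subsection{Over an algebraic space} Let $q:U\to X$ be a separated \'etale morphism of algebraic spaces. It need not be quasi-compact. If $W$ is an affine scheme \'etale over $X$, then $U_W=U\times_XW$ is separated and \'etale over $W$, hence is a separated scheme. Using Lemma \ref{ltrace} a), we set
\begin{equation}\label{eqJ}
\sJ(U/X)(W)=\bigcup_E J(E/W)\subseteq \Gamma(U_W,\sO^\abs),
\end{equation}
where $E$ runs through the quasi-compact open subsets of $U_W$. The union is filtered, by Lemma \ref{lfunct} a).

\begin{prop}\label{pJ} a) Formula \eqref{eqJ} defines a quasi-coherent subsheaf $\sJ(U/X)$ of $q_*\sO^\abs$. Its restriction to an \'etale $X$-space $X'$ is $\sJ(U\times_XX'/X')$.\\
b) If $U_0$ is open and closed in $U$, restriction defines a morphism $\sJ(U/X)\to \sJ(U_0/X)$.\\
c) A morphism $r:U\to U'$ of separated \'etale $X$-spaces induces a linear morphism $\Tr_r:\sJ(U/X)\to \sJ(U'/X)$, given on values by \eqref{eqtr}.\\
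d) Let $X'$ be \'etale over $X$ and let $\sigma:X'\to U'$ be an $X$-morphism. The characteristic function $\delta_\sigma$ of the graph of $\sigma$ is a section of $\sJ(U'/X)$ over $X'$. If $r$ is surjective, $\delta_\sigma$ is a section of the image sheaf of $\Tr_r$.
\end{prop}

\begin{proof} a) If $W'$ is affine and \'etale over $W$, the $E\times_WW'$ are cofinal among the quasi-compact open subsets of $U_{W'}$. Quasi-coherence thus follows from Corollary \ref{cbc}. The second claim holds by definition.

b) and c) follow from Lemma \ref{lfunct}; for c) we apply it to $E\to r(E)$. The resulting maps are independent of $E$ and compatible with change of $W$, as one checks on values.

d) The graph is a morphism $\gamma:X'\to U'\times_XX'$ of separated \'etale $X'$-spaces, and $\delta_\sigma=\Tr_\gamma(1)$. If $r$ is surjective, then \'etale locally on $X'$ we can write $\sigma=r\circ\tau$, and then $\delta_\sigma=\Tr_r(\delta_\tau)$.
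\end{proof}

By a), a global section of $\sJ(U/X)$ is in particular a section of $\sO^\abs$ on $U$. It has only finitely many nonzero values on each geometric fibre of $q$.

\section{Partitions of unity}

A morphism of algebraic spaces whose source is a separated scheme is separated. So the above applies to any atlas.

\begin{defn} Let $q:U\to X$ be an atlas. A \emph{partition of unity} on $U/X$ is a section $s\in \Gamma(X,\sJ(U/X))$ such that
\[\sum_{q(u)=x}s(u)=1\]
for every geometric point $x$ of $X$.
\end{defn}

\subsection{Existence} For morphisms $X\to Y$ and $V\to Y$, we write $X_V=X\times_YV$.

\begin{prop}\label{pexist} a) If $X$ is acyclic, every atlas of $X$ has a partition of unity.\\
b) Let $f:X\to Y$ be an acyclic morphism, and let $V$ be an affine scheme \'etale over $Y$. There is a surjective \'etale morphism $V_1\to V$, with $V_1$ affine, such that $X_{V_1}$ has an atlas with a partition of unity.
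\end{prop}

\begin{proof} a) Let $q:U\to X$ be an atlas. By Proposition \ref{pJ} d), $1$ is a global section of the image of $\Tr_q:\sJ(U/X)\to \sJ(X/X)$. This image is quasi-coherent, so $1$ lifts to $\Gamma(X,\sJ(U/X))$.

b) Choose an atlas $r:U\to X_V$. Both $U$ and $X_V$ are separated and \'etale over $X$. Let $\sG$ be the image of
\[\Tr_r:\sJ(U/X)\to \sJ(X_V/X).\]
By Proposition \ref{pJ} d), the identity of $X_V$ defines a section $\delta\in \sG(X_V)=(f_*\sG)(V)$. By hypothesis, $f_*\sJ(U/X)\to f_*\sG$ is an epimorphism of sheaves. So there is a surjective \'etale morphism $V_1\to V$, with $V_1$ affine, over which $\delta$ lifts. Writing $X_1=X_{V_1}$, the lift is a section
\[s\in \Gamma(X_1,\sJ(U\times_XX_1/X_1))\]
whose trace is the characteristic function of the graph $X_1\to X_V\times_XX_1$.

This graph is a section of a separated \'etale morphism, so it is open and closed. Its inverse image in $U\times_XX_1$ is $U_1=U\times_VV_1$, which is an atlas of $X_1$. By Proposition \ref{pJ} b), the restriction of $s$ to $U_1$ is a partition of unity.
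\end{proof}

\subsection{Consequences} We shall use Chevalley's theorem in the following form.

\begin{thm}[Rydh, {\cite[Th. 8.1]{rydh}}]\label{tchev} Let $T\to Z$ be an integral surjective morphism of algebraic spaces. If $T$ is an affine scheme, so is $Z$.
\end{thm}

An algebraic space is \emph{$\sigma$-compact} if it is a countable union of quasi-compact open subspaces. When we say that an open subspace $V$ of $X$ is \emph{contained} in a closed subspace $Z$, we mean that the morphism $V\to X$ factors through $Z$. Then $V$ is also an open subspace of $Z$.

\begin{prop}\label{pcons} Let $X$ be an algebraic space having an atlas with a partition of unity.\\
a) $X$ is quasi-separated.\\
b) Every quasi-compact open subspace of $X$ is contained in an affine closed subspace.\\
c) $X$ is a disjoint union of $\sigma$-compact open subspaces.
\end{prop}

\begin{proof} Let $q:U=\coprod U_\alpha\to X$ be the atlas, with $U_\alpha$ affine, and let $s$ be the partition of unity.

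a) Let $W$ and $W'$ be affine schemes \'etale over $X$. We must show that $W\times_XW'$ is quasi-compact. By \eqref{eqJ}, there are quasi-compact open subsets $E\subseteq U_W$ and $E'\subseteq U_{W'}$ outside which the pull-backs of $s$ vanish. As $U$ is separated, $E\times_UE'$ is quasi-compact. It therefore suffices to see that
\[E\times_UE'\to W\times_XW'\]
is surjective. Let $(w,w')$ be a geometric point of the target, with image $x$ in $X$. There is a point $u$ of $U$ above $x$ such that $s(u)\ne 0$. Then $(u,w)\in E$ and $(u,w')\in E'$, as required.

Before going on, let $D_\alpha\subseteq |X|$ be the image of the set of points of $U_\alpha$ where the value of $s$ is nonzero. The $D_\alpha$ cover $|X|$. Moreover,
\begin{equation}\label{eqfin}
\text{a quasi-compact open subspace meets only finitely many } D_\alpha.
\end{equation}
Indeed, such a subspace is the image of some $W$ as above, and the image of $E$ in $U$ meets only finitely many $U_\alpha$.

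b) Let $V\subseteq X$ be quasi-compact and open. Let $U'$ be the union of those $U_\alpha$ for which $D_\alpha$ meets $V$. It is affine by \eqref{eqfin}, and $U'\to X$ is quasi-compact by a). We still write $s$ for the restriction of $s$ to $U'$, which is a global section of $\sJ(U'/X)$. The argument has three steps.

1) Let $\bar U$ and $N$ be the normalisations of $X$ in $U'$ and in $U'^\abs$ respectively. They are integral over $X$, and their formation commutes with \'etale base change on $X$. We have an integral morphism $\nu:N\to \bar U$, and $U'\to \bar U$ is an open immersion by Zariski's main theorem.

For $W$ affine and \'etale over $X$, apply Proposition \ref{palg} to $E=U'_W$ and $\Spec S=\bar U_W$; then $\Spec B=N_W$. We find that $s$ is a global function on $N$ and that $N_s\subseteq \nu^{-1}(U')$. Now $\nu^{-1}(U')$ is integral over $U'$, hence affine. So \emph{$N_s$ is affine}.

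2) Every nonempty geometric fibre of $U'\to X$ is a fibre of $U'\times_XU'\to U'$. By Lemma \ref{ltrace} c), these fibres have at most $d$ points, for some $d\ge 1$. Put $N^+=N\amalg X$ and extend $s$ by $0$ on the second summand. Let $P$ be the $d$-th fibre power of $N^+$ over $X$, and let $s_1,\dots,s_d$ be the pull-backs of $s$ by the $d$ projections. Consider the closed subspace
\[T=\{s_1+\dots+s_d=1\}\subseteq P.\]
It is integral over $X$. The $j$-th projection makes $T_{s_j}$ integral over $N_s$, so $T_{s_j}$ is affine. Since the $s_j$ generate the unit ideal of $\Gamma(T,\sO_T)$, it follows that \emph{$T$ is an affine scheme}.

3) Let $x$ be a geometric point of $V$, and let $u_1,\dots,u_k$ be the points of $U'$ above it. We have $k\le d$, and $\sum s(u_i)=1$ by the choice of $U'$. The $u_i$ lift to $U'^\abs$, hence give points of $N$. Completing them with $d-k$ copies of the point $x$ of the second summand, we get a point of $T$ above $x$. Thus the image of $T$ in $X$ contains $V$. This image is closed.

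Let $Z$ be the scheme-theoretic closure of $V$ in $X$. As $V\to X$ is quasi-compact by a), $|Z|$ is the closure of $|V|$. Therefore $T\times_XZ\to Z$ is integral and surjective. Its source is closed in $T$, hence affine. So $Z$ is affine by Theorem \ref{tchev}.

c) The closure $\bar D_\alpha$ lies in the closure of $q(U_\alpha)$, so it is quasi-compact by b). By \eqref{eqfin}, the $\bar D_\alpha$ form a locally finite closed cover of $|X|$, and each of them meets only finitely many others. Join $\alpha$ and $\beta$ by an edge when $\bar D_\alpha$ meets $\bar D_\beta$. The connected components of this graph are countable. The unions of the $\bar D_\alpha$ over the various components form a locally finite partition of $|X|$ into closed subsets, which are therefore open. Each is a countable union of quasi-compact subsets, hence is $\sigma$-compact.
\end{proof}

\section{Serre's criterion}

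\subsection{Spaces}

\begin{thm}\label{tabs} For an algebraic space $X$, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $H^i(X,\sF)=0$ for all $i>0$ and all $\sF\in \QCoh(X)$.
\item[(ii)] $X$ is acyclic.
\item[(iii)] $X$ has an atlas with a partition of unity.
\item[(iv)] Every quasi-compact open subspace of $X$ is contained in an affine closed subspace, and $X$ is a disjoint union of $\sigma$-compact open subspaces.
\item[(v)] $X$ is a disjoint union of schemes of the form $\bigcup_{n\ge 0}D(g_n)\subseteq\Spec A$, where $A$ is a ring and the $g_n\in A$ satisfy $g_ng_{n+1}=g_n$.
\end{itemize}
\end{thm}

We first construct some functions with quasi-compact support.

\begin{lemma}\label{lbump} Assume (iv), and let $V\subseteq X$ be quasi-compact and open. There is a function $g\in\Gamma(X,\sO_X)$ which restricts to $1$ on $V$ and to $0$ on the complement of a quasi-compact closed subset.
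\end{lemma}

\begin{proof} Choose successively
\[V\subseteq Z_0\subseteq V_1\subseteq Z_1\subseteq V_2\subseteq Z_2=\Spec B,\]
where the $V_i$ are quasi-compact open and the $Z_i$ are affine closed in $X$. For $i=0,1$, the closed subscheme $Z_i$ of $Z_2$ does not meet $Z_2-V_{i+1}$. So there is $b_i\in B$ which restricts to $1$ on $Z_i$ and satisfies $D(b_i)\subseteq V_{i+1}$.

As $D(b_0)$ is contained in $Z_1$, the function $1-b_1$ is zero on $D(b_0)$. Hence $b_0^m(1-b_1)=0$ for some $m\ge 1$. Thus $b_0^m$ is zero on the complement of $C=\{b_1=1\}$ in $Z_2$. The set $C$ is quasi-compact, closed in $X$ and contained in $V_2$. We get $g$ by gluing $b_0^m$ on $V_2$ with $0$ on $X-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tabs}] (i) $\Rightarrow$ (ii) is clear, (ii) $\Rightarrow$ (iii) is Proposition \ref{pexist} a), and (iii) $\Rightarrow$ (iv) is Proposition \ref{pcons}.

(iv) $\Rightarrow$ (v). Every quasi-compact open subspace of $X$ is quasi-affine, so $X$ is a scheme. We may assume that $X=\bigcup_{n\ge 0}V_n$ with $V_n$ quasi-compact open. By Lemma \ref{lbump}, we can choose inductively functions $g_n\in A=\Gamma(X,\sO_X)$ and quasi-compact closed subsets $C_n$ such that $g_n=0$ on $X-C_n$ and $g_n=1$ on an open neighbourhood of $V_n\cup C_{n-1}$, where $C_{-1}=\emptyset$. Then $g_ng_{n+1}=g_n$, and the $X_{g_n}$ cover $X$.

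Fix $n$. Let $V$ be a quasi-compact open subset containing $C_n$, and let $Z$ be an affine closed subscheme containing $V$. Then $X_{g_n}=V_{g_n}=Z_{g_n}$ is affine. The kernel of $A\to \Gamma(V,\sO_X)$ is killed by $g_n$. So is its cokernel, because $g_nh$ extends by zero for every $h\in \Gamma(V,\sO_X)$. As $V$ is quasi-compact and separated, we get
\[A[1/g_n]=\Gamma(V,\sO_X)[1/g_n]=\Gamma(X_{g_n},\sO_X).\]
So the canonical morphism $X\to \Spec A$ is an isomorphism over each $D(g_n)$, and it identifies $X$ with their union.

(v) $\Rightarrow$ (i). The cohomology of a disjoint union is the product of the cohomologies, so we may assume that $X=\bigcup X_n$ with $X_n=D(g_n)$. This is an increasing union of affine open subsets. By the Milnor exact sequence, $H^i(X,\sF)=0$ for $i\ge 2$ and $H^1(X,\sF)=\varprojlim^1\sF(X_n)$.

Let $t\in \sF(X_{n+2})$. The scheme $X$ is covered by $X_{n+2}$ and $X_{1-g_{n+2}}$, and $g_{n+1}$ is zero on the second open set. So $g_{n+1}t$ extends by zero to $X$. It agrees with $t$ on $X_n$, where $g_{n+1}=1$. Hence $\sF(X_{n+2})$ and $\sF(X)$ have the same image in $\sF(X_n)$. The Mittag-Leffler condition holds, and $\varprojlim^1$ vanishes.
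\end{proof}

\subsection{Morphisms} Direct image by an affine morphism is exact on quasi-coherent sheaves and preserves quasi-coherence. Therefore
\begin{equation}\label{eqaff}
\text{a space which is affine over an acyclic space is acyclic.}
\end{equation}

\begin{thm}\label{trel} For a morphism $f:X\to Y$ of algebraic spaces, the following conditions are equivalent:
\begin{itemize}
\item[(i)] $R^if_*\sF=0$ for all $i>0$ and all $\sF\in \QCoh(X)$.
\item[(ii)] $f$ is acyclic.
\item[(iii)] $Y$ has an \'etale cover by affine schemes $V$ such that the spaces $X_V$ are acyclic.
\end{itemize}
These conditions imply that $f$ is separated, and they are stable under arbitrary base change.
\end{thm}

\begin{proof} (i) $\Rightarrow$ (ii) is clear, and (ii) $\Rightarrow$ (iii) follows from Proposition \ref{pexist} b) and Theorem \ref{tabs}.

Assume (iii). If $V'$ is an affine scheme mapping to a member $V$ of the cover, then $X_{V'}$ is acyclic by \eqref{eqaff}. This shows that (iii) is stable under base change. Taking $V'$ \'etale over $V$, we get $H^i(X_{V'},\sF)=0$ for $i>0$ by Theorem \ref{tabs}, whence (i). Finally, the $X_V$ are separated by Theorem \ref{tabs} (v), so $f$ is separated.
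\end{proof}

\begin{cor}[Serre's criterion]\label{cserre} a) An algebraic space is an affine scheme if and only if it is quasi-compact and acyclic.\\
b) A morphism of algebraic spaces is affine if and only if it is quasi-compact and acyclic.
\end{cor}

\begin{proof} The conditions are necessary. For their sufficiency in a), apply Theorem \ref{tabs} (iv) to the open subspace $X$ itself. In b), the spaces $X_V$ of Theorem \ref{trel} (iii) are then affine by a), and affineness is \'etale local on the target.
\end{proof}

\subsection{Two complements}

\begin{cor}\label{cmod} Let $X$ be an algebraic space.\\
a) If $X$ is acyclic and irreducible, it is affine.\\
b) If $X$ is acyclic and $\Gamma(X,-)$ commutes with direct sums in $\QCoh(X)$, then $X$ is affine. This applies if $\QCoh(X)$ is equivalent, as a monoidal category, to the category of modules over a commutative ring.
\end{cor}

\begin{proof} By Corollary \ref{cserre}, it suffices to show that $X$ is quasi-compact.

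a) A nonempty quasi-compact open subspace is dense, and its closure is quasi-compact by Theorem \ref{tabs} (iv).

b) Let $(X_\alpha)$ be an open cover, and let $\sI_\alpha$ be the ideal of the reduced complement of $X_\alpha$. Then $\bigoplus \sI_\alpha\to \sO_X$ is surjective. By hypothesis, $1$ is a finite sum of global sections of the $\sI_\alpha$, which gives a finite subcover. For the last claim, a monoidal equivalence sends $\sO_X$ to the free module of rank $1$, so it identifies $\Gamma(X,-)$ with the forgetful functor.
\end{proof}

\begin{cor}\label{cnoeth} A locally Noetherian algebraic space $X$ is acyclic if and only if its irreducible components, with their reduced structure, are affine.
\end{cor}

\begin{proof} The condition is necessary by \eqref{eqaff} and Corollary \ref{cmod} a). Conversely, assume it; we check Theorem \ref{tabs} (iv).

A quasi-compact open subspace $V$ has a Noetherian underlying space, so it meets only finitely many components. Let $\sI$ be the radical ideal of their union. Its restriction to $V$ is the nilradical of $\sO_V$, which is nilpotent. So $V$ is contained in the closed subspace defined by some power of $\sI$, and this subspace is affine by Theorem \ref{tchev}.

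The components form a locally finite family. Being quasi-compact, each of them meets only finitely many others. We conclude as in the proof of Proposition \ref{pcons} c).
\end{proof}

\section{Examples}

\subsection{Coherent sheaves are not enough} Let $\Z$ act freely on a nonempty affine scheme $U=\Spec A$. The quotient $X=U/\Z$ is a quasi-compact algebraic space. It is not quasi-separated, since $U\times_XU=\Z\times U$; in particular it is not affine. A quasi-coherent sheaf on $X$ is an $A$-module $M$ with a semilinear automorphism $\phi$. Its cohomology is that of the complex $M\xrightarrow{\phi-1}M$.

\begin{ex}\label{eweil} Let $A=\bar \F_p$, with $\Z$ acting through Frobenius. A finite-dimensional $M$ has a basis fixed by $\phi$, so $\phi-1$ is surjective because $a\mapsto a^p-a$ is surjective on $\bar\F_p$. Thus $H^i(X,\sF)=0$ for every coherent $\sF$ and every $i>0$. The sheaf $\sJ(U/X)$ does detect that $X$ is not affine: it corresponds to $\bigoplus_{\Z}\bar \F_p$, with $\phi$ shifting the summands. It maps onto $\sO_X$ and has no nonzero global section.
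\end{ex}

\begin{ex} Let $A=k[x]$ for a field $k$ of characteristic $0$, with $\Z$ acting by translations. Then $X$ is smooth over $k$. Its only quasi-coherent ideals are $0$ and $\sO_X$. They have no higher cohomology, since $h(x)\mapsto h(x+1)-h(x)$ is surjective on $k[x]$. So the version of Serre's criterion with ideal sheaves fails even in finite type over a field.
\end{ex}

\subsection{Outside the quasi-compact case}

\begin{ex} Take copies of $\A^1_k$ indexed by $\Z$, and glue the point $1$ of each copy to the point $0$ of the next. The resulting scheme is acyclic by Corollary \ref{cnoeth}. It is connected and not quasi-compact. So an acyclic space need not be a disjoint union of affine schemes.
\end{ex}

\begin{ex} Let $\omega_1$ be the first uncountable ordinal, and let $A$ be the ring of locally constant functions from the compact space $[0,\omega_1]$ to a field. Let $X$ be the open subscheme $[0,\omega_1)$ of $\Spec A$. Its quasi-compact open subschemes are closed and affine. But $[0,\omega_1)$ is not paracompact, hence is not a disjoint union of $\sigma$-compact open subsets. So $X$ is not acyclic, and the second half of Theorem \ref{tabs} (iv) cannot be omitted.
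\end{ex}

\begin{rk}\label{rstack} As is well known (see \cite[\S 3]{alper}), Corollary \ref{cserre} b) is false when the target is an algebraic stack. If $G$ is an elliptic curve over $k$, direct image along $\Spec k\to BG$ is exact, since exact sequences of vector spaces split. This morphism is quasi-compact and representable, but its fibre $G$ is not affine.
\end{rk}

\end{document}
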